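# Eigenvalue approximation for bounded-entry matrices takes Θ(ε⁻⁴) queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $O(\varepsilon^{-4})$ entry queries suffice to approximate every eigenvalue of a symmetric matrix in $[-1,1]^{n\times n}$ to within $\varepsilon n$. All previous bounds had extra logarithmic factors. We prove a matching lower bound for adaptive algorithms. We also show that the complexity is $\tilde\Theta(\varepsilon^{-2}\alpha^{-2})$ for the eigenvalues of magnitude at least $\alpha n$, and $\tilde\Theta(\varepsilon^{-2})$ for the whole spectrum of a positive semidefinite (PSD) matrix.

## 1. Introduction

Call a matrix *bounded* if its entries lie in $[-1,1]$. Given query access to the entries of a bounded symmetric $n\times n$ matrix $A$, we want to estimate its eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ to within $\varepsilon n$, with probability at least $2/3$.

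### Previous results

- Bhattacharjee, Dexter, Drineas, Musco and Ray [BDDMR] introduced the problem. They showed that a random principal submatrix of order $\tilde O(\varepsilon^{-3}\log^3n)$ suffices.
- Swartworth and Woodruff [SW] reduced the order to $O(\varepsilon^{-2}\log^2(1/\varepsilon))$, which means $O(\varepsilon^{-4}\log^4(1/\varepsilon))$ queries. They noted a lower bound of $\tilde\Omega(\varepsilon^{-4})$ for *non-adaptive* algorithms. For PSD matrices they gave an adaptive algorithm with $\tilde O(\varepsilon^{-3})$ queries.
- The strongest bounds known to us are due to Menand, Waingarten and Woodruff [MWW]. With known row norms and error $\varepsilon\|A\|_F$, they obtain order $O(\varepsilon^{-2}\log(1/\varepsilon))$. They prove that $\varepsilon^{-4}\log(1/\varepsilon)$ queries are necessary in that model, and sufficient up to $\operatorname{poly}\log\log(1/\varepsilon)$ factors. For bounded entries they sketch an upper bound of $O(\varepsilon^{-4}\log(1/\varepsilon))$, and note that their lower bounds do not apply.
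- For the operator norm alone, $O(\varepsilon^{-2})$ queries suffice when the norm is $\Omega(n)$ and there is a polynomially large singular value gap [BLWZ].

### New results

**Theorem 1.** An adaptive algorithm making $O(\varepsilon^{-4})$ queries finds a set $S$ of $O(\varepsilon^{-2})$ indices, weights $w_i\ge 0$, and the matrix $(w_iw_jA_{ij})_{i,j\in S}$. With probability at least $2/3$, the spectrum of this matrix, padded with zeros, approximates every eigenvalue of $A$ to within $\varepsilon n$.

**Theorem 2.** Let $\varepsilon$ be sufficiently small, $\varepsilon\le\alpha\le1/6$ and $n\ge\varepsilon^{-2}$. Any algorithm, adaptive or not, that estimates $\lambda_1(A)$ to within $\varepsilon n$ with probability $2/3$ needs $\Omega(\varepsilon^{-2}\alpha^{-2})$ queries. This holds even under the promise $\lambda_1(A)\ge\alpha n$.

Taking $\alpha=\varepsilon$ shows that **the query complexity is $\Theta(\varepsilon^{-4})$**. In particular, it is strictly smaller than in the row-norm model. The next two theorems give polynomial savings.

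**Theorem 3.** For $\varepsilon\le\alpha\le1$, $O(\varepsilon^{-2}\alpha^{-2}\log^3(1/\varepsilon))$ non-adaptive queries suffice to estimate every $\lambda_i$ with $|\lambda_i|\ge\alpha n$ to within $\varepsilon n$.

**Theorem 4.** If $A$ is PSD, $O(\varepsilon^{-2}\log^4(1/\varepsilon))$ non-adaptive queries suffice to estimate every eigenvalue to within $\varepsilon n$.

Both are optimal up to logarithms. For Theorem 3 this is Theorem 2. For Theorem 4, take $A=zz^T$ with $z\in\{0,1\}^n$, so that the task is to estimate the bias of a coin.

We count only queries, and allow real arithmetic and continuous randomness. The constant in Theorem 1 is very large. Its algorithm touches $O(\varepsilon^{-2}\log(1/\varepsilon))$ indices while choosing $S$, and we do not know whether it can be made non-adaptive.

### Method and credit

We repeatedly halve the index set. A halving preserves the spectrum if it balances certain rank-one matrices at every spectral scale. This is a variant of the multiscale embedding condition of [SW].

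Random halving loses a logarithm. Discrepancy methods avoid such losses [BSS, RR], but they read the whole matrix. We use a Brownian partial coloring, as in [LM], that pauses a coordinate whenever a local statistic is too large. The key point is that statistics of degree $O(\log\log m)$ control the operator norm of an $m\times m$ discrepancy matrix up to a constant. Their degree is low enough that they can be estimated from a tiny fraction of the entries.

Our potential is a polynomial analogue of the moving barrier of [BSS]. Unbiased estimation of matrix polynomials from independent factors appears in [KV]. Related uses of asymmetric noise appear in [CCF, BCN].

## 2. Preliminaries

The letters $C,c$ denote positive absolute constants. We may assume that $\varepsilon$ is smaller than any given constant. We bound the expected number of queries and prove success probability $0.9$. Markov's inequality then gives the stated bounds.

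Let $\lambda_k^+(A)$ be the $k$th largest positive eigenvalue of $A$, or $0$ if there are fewer than $k$. For symmetric matrices of any orders, put
$$\operatorname{dist}(A,B)=\sup_k\max_\pm|\lambda_k^+(\pm A)-\lambda_k^+(\pm B)|.$$
Since $\lambda_i(A)=\lambda_i^+(A)-\lambda_{n+1-i}^+(-A)$, it suffices to estimate the numbers $\lambda_k^+(\pm A)$ to within $O(\varepsilon n)$.

We write $\|U\|_{\rm row}$ for the largest Euclidean norm of a row. A *$p$-sparsification* $\tilde A$ keeps each entry of $A$ independently with probability $p$ and divides it by $p$. It need not be symmetric.

We use four known results.

**(T1)** [Tr] Let $Z_i$ be independent centered $d_1\times d_2$ matrices with $\|Z_i\|\le R$. Let $v=\max(\|\sum \mathbb EZ_iZ_i^T\|,\|\sum \mathbb EZ_i^TZ_i\|)$. Then $\|\sum Z_i\|\le C(\sqrt{vu}+Ru)$ with probability at least $1-(d_1+d_2)e^{-u}$. If each $Z_i$ is a fixed matrix times a random sign, the term $Ru$ can be dropped.

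**(T2)** [BvH] If $A$ is bounded, of large order $m$, and $pm\ge\log^2m$, then $\|\tilde A-A\|\le C\sqrt{m/p}$ with probability at least $1-1/m$.

**(T3)** [Ve, Theorem 4.6.1] Let $Y$ be $N\times d$ with independent standard Gaussian or random sign entries, and let $u\ge d$. Then $\|Y^TY-NI\|\le C(\sqrt{Nu}+u)$ with probability at least $1-2e^{-u}$.

**(T4)** [EKZ] If $0\preceq J\prec I$, the law on $\{\pm1\}^d$ proportional to $\exp(v^TJv/2)$ has covariance at most $(1-\|J\|)^{-1}I$.

For symmetric $A$, a number $\tau>0$, and diagonal $D$ with $\|D\|\le1$, define
$$F_\tau=A(A^2+\tau^2I)^{-1/2},\qquad A_D=(I+D)^{1/2}A(I+D)^{1/2}.$$

**Lemma 1.** If $\|F_\tau DF_\tau\|\le\eta/\tau$ and $\lambda_k^+(A)\le\tau$, then
$$|\lambda_k^+(A_D)^2-\lambda_k^+(A)^2|\le C\eta\tau .$$
The same holds for $-A$.

*Proof.* Put $a=\eta/\tau$. Courant–Fischer gives $\lambda_k^+(A_D)\le2\lambda_k^+(A)$. This settles the cases $a>1/2$ and $\lambda_k^+(A)=0$.

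Otherwise let $W=I+uD$ for $0\le u<1$, and let $\lambda(u)=\lambda_k^+(W^{1/2}AW^{1/2})$. This function is positive by Sylvester's law of inertia, and piecewise analytic by Rellich's theorem. On an analytic piece, take an analytic unit eigenvector $z$ and put $x=W^{1/2}z$, $y=W^{-1/2}z$. Then
$$Ax=\lambda y,\qquad \lambda'=\lambda\,y^TDy,\qquad\|x\|^2\le2,\qquad\|y\|^2\le1+|y^TDy|.$$
The hypothesis says that $|x^TADAx|\le a(\|Ax\|^2+\tau^2\|x\|^2)$. Therefore
$$(1-a)\lambda^2|y^TDy|\le a(\lambda^2+2\tau^2),$$
and so $|\frac{d}{du}\log(\lambda^2+\tau^2)|\le8a$. Integrate over $u$ and use $\lambda(0)\le\tau$. ∎

The next lemma gives a sample size of the same order as in [MWW]. We include a short proof.

**Lemma 2.** Let $A$ be bounded and symmetric. Let $S$ contain each index independently with probability $2^{-j}$, and put $s=2^{-j}n\ge2$. With probability $1-O(1/s)$, we have $|S|\le2s$ and the principal submatrix $A_S$ satisfies
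$$\operatorname{dist}(A/n,A_S/s)\le C\sqrt{(\log s)/s}.$$

*Proof.* Consider one random halving of a bounded matrix $B$ of order at most $m$. If $D$ has independent random signs $\sigma_i$, then $B_D$ is twice the retained submatrix, padded with zeros.

The columns $f_i$ of the corresponding $F_\tau$ satisfy $\|f_i\|^2\le m/\tau^2$ and $\sum f_if_i^T\preceq I$. Apply (T1) to $\sum\sigma_if_if_i^T$. With probability $1-1/m$, the hypothesis of Lemma 1 holds with $\eta=C\sqrt{m\log m}$ for all $\tau=2^i\sqrt m\le2m$, $i\ge0$. For each eigenvalue, use the smallest such $\tau$ above its magnitude. This gives $\operatorname{dist}(B,B_D)\le C\eta$.

Now generate $S$ by $j$ halvings. By Chernoff's bound, each intermediate set has at most twice its expected size. The normalized errors and the failure probabilities are both dominated by geometric series. ∎

## 3. Balancing matrices that can only be estimated

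For a random $m\times m$ matrix $Y$, define
$$\mathcal N(Y)=\|\mathbb EY\|+\sqrt m\sup_{\|x\|=\|y\|=1}\operatorname{Var}(y^TYx)^{1/2}.$$
This quantity is subadditive and invariant under transposition. Summing variances over coordinates gives $\mathbb E\|Yx\|^2\le\mathcal N(Y)^2\|x\|^2$. For independent $Y_1,Y_2$, the identity
$$Y_1Y_2-\mathbb EY_1\mathbb EY_2=(Y_1-\mathbb EY_1)Y_2+(\mathbb EY_1)(Y_2-\mathbb EY_2)$$
then gives
$$\mathcal N(Y_1Y_2)\le\mathcal N(Y_1)\,\mathcal N(Y_2).\tag{1}$$

**Lemma 3.** Let $m$ be large, $48\le\kappa\le\log m$, and $\Lambda=\exp((\log m)^{2/3})$. Consider at most $\log^2m$ unknown $m\times m$ matrices $U_j$, and known numbers $\delta_j\in(0,1]$, such that
$$\|U_j\|\le1,\qquad\|U_j\|_{\rm row}^2\le\delta_j,\qquad\sum_j\frac{\|U_j^TU_j\|_F^2}{\delta_j}\le Cm.\tag{2}$$
Suppose we can draw independent unbiased estimates $\tilde U_j$ with $\mathcal N(\tilde U_j-U_j)\le\Lambda\sqrt{\delta_j}$.

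Then $\exp(O((\log\log m)^2))$ draws suffice to find $\sigma\in[-1,1]^m$ such that, with probability $1-O(\kappa^{-1/2})$:

- all but $\kappa^{-1/2}m$ coordinates of $\sigma$ are $\pm1$;
- $\|U_j^T\operatorname{diag}(\sigma)U_j\|\le6\kappa\sqrt{\delta_j}$ for every $j$.

*Proof.* Set
$$r=\lceil\log_2\log m\rceil,\qquad P=4^r,\qquad\Gamma=\sqrt{8P\kappa},\qquad\zeta=(2r^2\Gamma^{2r})^{-1}.$$
Thus $\log^2m\le P\le4\log^2m$. Divide the time interval $[0,\kappa]$ into $\exp(O((\log\log m)^2))$ rounds, each of length at most $\zeta^2/(8P)$.

We construct a process $\sigma(t)$ starting at $0$. We suppress $j$ whenever it is fixed. Write
$$u_i=U^Te_i,\qquad\Sigma=U^TU,\qquad X(t)=\sum_i\sigma_i(t)u_iu_i^T,\qquad b(t)=\kappa\delta(1+t).$$
Define the local moments and the *score* of coordinate $i$ by
$$M_k(i)=\|X^ku_i\|^2,\qquad a_k(i)=M_k(i)/b^k,\qquad S_i=\sum_{k=1}^ra_k(i).$$

At the start of each round we estimate all scores, as in Step 2 below. We *pause* coordinate $i$ for that round if its estimated score exceeds $3\delta_j/2$ for some $j$. A coordinate is *active* if it is not paused and $|\sigma_i|<1$. Active coordinates follow independent standard Brownian motions, and the others stay fixed. The output is $\sigma(\kappa)$.

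**Step 1: crude bounds.** By Itô's formula, the drift of $\operatorname{tr}X^{2q}$ is
$$q\sum_{i\text{ active}}\ \sum_{k+l=2q-2}(u_i^TX^ku_i)(u_i^TX^lu_i).$$
By Cauchy–Schwarz and AM–GM, the term with odd exponents $2k+1$ and $2l+1$ is at most $(M_kM_{l+1}+M_{k+1}M_l)/2$. Hence
$$\operatorname{drift}(\operatorname{tr}X^{2q})\le2q\sum_{i\text{ active}}\ \sum_{k+l=q-1}M_k(i)M_l(i).\tag{3}$$
The $M_k(i)$ are moments of a positive measure on $[0,\infty)$, so
$$M_kM_l\le M_{k-1}M_{l+1}\qquad(1\le k\le l).\tag{4}$$
Thus the right side of (3) is at most $2q^2\delta\operatorname{tr}X^{2q-2}$.

The same bound holds for an increment $Y(t)=X(t_0+t)-X(t_0)$. Induction on $q$ gives $\mathbb E\operatorname{tr}Y(t)^{2q}\le m\,q!\,(2\delta t)^q$. By Doob's inequality,
$$\Pr\Big[\sup_{t'\le t}\|Y(t')\|^2>8P\delta t\Big]\le m4^{-P}.$$
Consequently, with probability $1-o(1/m)$, for all $j$ and $t$,
$$\|X(t)\|\le\Gamma\sqrt\delta,\qquad\|X(t)-X(t_0)\|\le\zeta\sqrt\delta,\tag{5}$$
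where $t_0$ is the start of the round containing $t$.

**Step 2: estimating the scores.** With $D=\operatorname{diag}(\sigma)$, we have
$$M_k(i)=e_i^TU(U^TDU)^{2k}U^Te_i.$$
Replace each occurrence of $U$ by a fresh independent draw. This gives an unbiased estimate, and the same draws serve all $i$.

Condition on a past in which (5) holds. Then
$$\mathcal N(\tilde U^TD\tilde U')\le\|X\|+2\Lambda\sqrt\delta+\Lambda^2\delta\le4\Lambda^2\sqrt\delta,\qquad \mathcal N(e_ie_i^T\tilde U)\le2\Lambda\sqrt\delta .$$
By (1) and $b\ge\delta$, the estimate of $S_i$ has standard deviation at most
$$r(4\Lambda^2)^{2r+1}\delta/\sqrt m=\delta\,m^{-1/2+o(1)}.$$
We use the median of five independent estimates. By Chebyshev's inequality, it errs by more than $\delta/2$ with probability at most $m^{-3+o(1)}$. The total number of draws is as claimed.

Let $T$ be the first time that (5) fails or some median errs by more than $\delta_j/2$. A union bound gives $\Pr[T\le\kappa]\le1/m$.

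Before time $T$, an active coordinate had score at most $2\delta$ at the start of the round. By (5), and since $b$ increases, its score has since grown by at most $2r^2\Gamma^{2r}\zeta\delta=\delta$. As $a_0\le\delta$,
$$\sum_{k=0}^ra_k(i)\le4\delta\qquad\text{for active }i\text{ and }t<T.\tag{6}$$

**Step 3: two potentials.** For $(\vartheta,\bar q)=(1,r)$ and for $(\vartheta,\bar q)=(4,P)$, put
$$\Phi_\vartheta=\sum_{q=2}^{\bar q}\frac{\operatorname{tr}X^{2q}}{(\vartheta b)^q},\qquad c_k(i)=\vartheta^{-k}a_k(i).$$
We claim that for $2\le q\le\bar q$,
$$\sum_{k+l=q-1}c_kc_l\ \le\ 2\sum_{\substack{k+l=q-1\\k\le\min(r,l)}}a_kc_l.\tag{7}$$
For $\vartheta=1$ this follows from symmetry. For $\vartheta=4$, use $c_k\le a_k$ when $k<r$. There are at most $P$ terms with $r\le k\le l$. By (4), each of them is at most $c_rc_{q-1-r}$. Since $Pc_r=a_r$, the claim follows. This is the step in which moments of order $r$ control moments of order $4^r$.

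On the right side of (7) we have $l\ge1$ and $q\le3l$. Combine (3), (6) and (7), and use $b'=\kappa\delta$. Before time $T$ this gives
$$\operatorname{drift}(\Phi_\vartheta)\le\frac{48\delta}b\sum_{l=1}^{\bar q-1}l\,\frac{\operatorname{tr}(\Sigma X^{2l})}{(\vartheta b)^l}-\frac{\kappa\delta}b\sum_{q=2}^{\bar q}q\,\frac{\operatorname{tr}X^{2q}}{(\vartheta b)^q}\le\frac{48\delta\operatorname{tr}(\Sigma X^2)}{b^2}.$$
The last inequality uses $\Sigma\preceq I$ and $\kappa\ge48$.

The $\sigma_i$ are orthogonal martingales bounded by $1$, so $\mathbb EX(t)^2\preceq\delta\Sigma$. Integrating the drift,
$$\mathbb E\,\Phi_\vartheta(t\wedge T)\le48\|\Sigma\|_F^2/\kappa^2\le\|\Sigma\|_F^2/\kappa.\tag{8}$$

**Step 4: the norm bound.** If $\|X(\kappa)\|^2>16b(\kappa)$, then $\Phi_4(\kappa)\ge4^P$. By (8), this happens together with $T>\kappa$ with probability at most $m4^{-P}$. Since $16b(\kappa)\le36\kappa^2\delta$, the norm bound holds for all $j$ with probability $1-O(1/m)$.

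**Step 5: most coordinates reach $\pm1$.** We have $\sum_iS_i\le\operatorname{tr}(\Sigma X^2)/b+\Phi_1$. Hence, by (8),
$$\mathbb E\Big[\mathbf 1_{t<T}\sum_iS_i(t)\Big]\le2\|\Sigma\|_F^2/\kappa.$$
A coordinate paused before time $T$ has score above $\delta_j$ for some $j$. By (2), the expected number of paused coordinates in any round is therefore at most
$$1+\frac2\kappa\sum_j\frac{\|\Sigma_j\|_F^2}{\delta_j}\le\frac{Cm}\kappa.$$
So the expected total paused time, summed over coordinates, is at most $Cm$.

The expected active time of coordinate $i$ is $\mathbb E\sigma_i(\kappa)^2\le1$. A coordinate that never reaches $\pm1$ is active or paused for the whole time $\kappa$. The expected number of such coordinates is thus $O(m/\kappa)$. Markov's inequality finishes the proof. ∎

## 4. Proof of Theorem 1

**Lemma 4.** Let $A$ be bounded and symmetric, of large order $m$. Let $48^{10}\le L\le C\log m$ and $\beta=L^{-1/20}$. With $O(\beta m^2/L^2)$ expected queries, one can find a diagonal $D$ with $\|D\|\le1$ such that, with probability $1-O(\beta)$:

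- at least $(1-\beta)m/2$ diagonal entries of $D$ equal $-1$;
- $\operatorname{dist}(A,A_D)\le C\beta\sqrt{Lm}$.

*Proof.* **Large scales.** Let $p_0=\beta/L^2$, and let $A'$ be the symmetric part of a $p_0$-sparsification of $A$. By (T2), we may assume that
$$\|A-A'\|\le\tau_1:=C\sqrt{m/p_0}.$$
Let $\tau_j=2^{j-1}\tau_1$ for $j\ge1$, stopping at the first value that is at least $m$. Define
$$U_j=3^{-1/2}A(A'^2+\tau_j^2I)^{-1/2}.$$
Since $\|A-A'\|\le\tau_j$, each of $A^2+\tau_j^2I$ and $A'^2+\tau_j^2I$ is at most three times the other. Hence
$$\tfrac19F_{\tau_j}^2\preceq U_jU_j^T\preceq F_{\tau_j}^2.$$

**One smaller scale.** We also need a scale below the noise level $\tau_1$, and we reach it with a polynomial filter. Let $h=\lceil\sqrt L\rceil$ and $\tau_0=\tau_1/\sqrt h$. Put
$$f(z)=\sum_{k<h}\binom{2k}k4^{-k}(1-z)^k,\qquad U_0=f(U_1U_1^T)\,U_1.$$
The polynomial $f$ is a partial sum of the series for $z^{-1/2}$. Its $k$th coefficient lies between $\frac12(k+1)^{-1/2}$ and $(k+1)^{-1/2}$. Also $(1-z)^k\ge1/2$ for $k\le1/(2z)$. These facts give, on $[0,1]$,
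$$\tfrac1{32}\phi(z)\le zf(z)^2\le\min(1,4hz),\qquad\text{where }\ \phi(z)=\frac{hz}{1+(h-1)z}\le\min(1,hz).$$
The function $\phi$ is operator monotone. It satisfies $\phi(z/9)\ge\phi(z)/9$ and $\phi(F_{\tau_1}^2)=F_{\tau_0}^2$. Therefore, for every $j\ge0$,
$$cF_{\tau_j}^2\preceq U_jU_j^T\preceq I,\qquad U_jU_j^T\preceq4A^2/\tau_j^2.\tag{9}$$

**Checking (2).** Take $\delta_j=4m/\tau_j^2\le1$. The first two conditions follow from (9). The $\tau_j$ grow by factors of at least $2$, so
$$\sum_j\frac{\|U_j^TU_j\|_F^2}{\delta_j}\le\frac1{4m}\sum_i\sum_j\min\Big(\tau_j^2,\frac{16\lambda_i(A)^4}{\tau_j^2}\Big)\le\frac{C\|A\|_F^2}m\le Cm.$$

**The estimates $\tilde U_j$.** Let $p_1=\exp(-(\log\log m)^3)$. A $p_1$-sparsification satisfies $\mathcal N(\tilde A-A)\le\sqrt{m/p_1}$.

For $j\ge1$, substitute it for the factor $A$ in $U_j$. This gives $\mathcal N(\tilde U_j-U_j)\le\sqrt{\delta_j/p_1}\le\Lambda\sqrt{\delta_j}$.

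For $j=0$, substitute an independent $\tilde U_1$ for each occurrence of $U_1$ in the products $(I-U_1U_1^T)^kU_1$. By (1),
$$\mathcal N(\tilde U_0-U_0)\le h(5/p_1)^h=\exp\big(O(\sqrt{\log m}\,(\log\log m)^3)\big)\le\Lambda\sqrt{\delta_0},$$
because $1/\delta_0$ is polylogarithmic in $m$.

Apply Lemma 3 with $\kappa=\beta^{-2}$. The expected number of further queries is
$$h\exp(O((\log\log m)^2))\,p_1m^2\le p_0m^2.$$
Take $D=\pm\operatorname{diag}(\sigma)$, choosing the sign that gives more entries equal to $-1$. This proves the first claim.

**The error.** By (9), $F_{\tau_j}=U_jY_j$ for some $Y_j$ with $\|Y_j\|\le C$. Hence $\|F_{\tau_j}DF_{\tau_j}\|\le\eta/\tau_j$ for all $j$, with $\eta=C\kappa\sqrt m$.

Let $\lambda=\lambda_k^+(\pm A)$. If $\lambda\le\tau_0$, Lemma 1 shows that it moves by at most $C\sqrt{\eta\tau_0}$. Otherwise some $\tau_j$ lies in $[\lambda,\sqrt h\,\lambda]$, and Lemma 1 shows that it moves by at most $C\eta\sqrt h$. Since $\kappa=L^{1/10}$ and $\tau_0\le C\sqrt m\,L^{31/40}$,
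$$\operatorname{dist}(A,A_D)\le C\sqrt m\,(L^{7/16}+L^{7/20})\le C\sqrt m\,L^{9/20}=C\beta\sqrt{Lm}.\qquad∎$$

*Proof of Theorem 1.* Lemma 2 gives, with no queries, a principal submatrix $A_0$ of order $m_0\le2s_0$ such that
$$s_0=O(\varepsilon^{-2}\log(1/\varepsilon)),\qquad\operatorname{dist}(A/n,A_0/s_0)\le\varepsilon.$$
If $n$ is already this small, take $A_0=A$ and $s_0=n$.

Let $L_*$ be a large constant. Given $A_t$ of order $m_t$, put $L_t=\varepsilon^2m_t$ and $\beta_t=L_t^{-1/20}$. If $L_t<L_*$, stop and read all of $A_t$. This takes $O(\varepsilon^{-4})$ queries.

Otherwise $m_t\ge\varepsilon^{-2}$ and $L_t\le C\log m_t$, so Lemma 4 applies. Let $A_{t+1}$ be $\frac12(A_t)_D$ with $\lceil(1-\beta_t)m_t/2\rceil$ of its zero rows and the matching columns deleted. Let $s_{t+1}=s_t/2$. The matrix $A_{t+1}$ is bounded, and each of its entries is a known multiple of one entry of $A$.

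Since $L_{t+1}\le\frac34L_t$, we have $\sum_t\beta_t=O(L_*^{-1/20})$. For large $L_*$, the total failure probability is therefore below $0.1$, and
$$m_t/s_t\le2\prod_{t'}(1+\beta_{t'})\le4.$$
Step $t$ costs $O(\beta_t\varepsilon^{-4})$ queries, and
$$\operatorname{dist}(A_t/s_t,A_{t+1}/s_{t+1})\le C\beta_t\varepsilon m_t/s_t\le C\beta_t\varepsilon.$$
Summing over $t$ gives $O(\varepsilon^{-4})$ queries and normalized error $O(\varepsilon)$. Output the final $(n/s_t)A_t$. ∎

## 5. Proof of Theorem 2

Fix a large constant $K$, and then a small constant $\eta$. Let $N$ be large, $2\le d\le\eta N$, and $\gamma=K/\sqrt{Nd}$, so that $\gamma d\le1$. Consider two laws for an $N\times d$ matrix:
$$\mathbb P_0:\ X=G,\qquad\qquad\mathbb P_1:\ X=G+\sqrt\gamma\,gv^T.$$
Here $G$ and $g$ have standard Gaussian entries, $v$ is uniform in $\{\pm1\}^d$, and all of these are independent.

**Lemma 5.** No adaptive algorithm that reads $Q=\lfloor\eta^2Nd\rfloor$ entries of $X$ distinguishes $\mathbb P_0$ from $\mathbb P_1$ with advantage more than $0.1$.

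*Proof.* We may assume that the algorithm is deterministic and never repeats a query. Let $\mathcal F_t$ be its history after $t$ queries. Let $M=M_t$ be $X$ with the unread entries set to zero. Let $x_r$ be row $r$ of $M$, and let $q_r$ be the number of entries read in that row.

**The posterior.** Put $\gamma_r=\gamma/(1+\gamma q_r)$ and $J=\sum_r\gamma_rx_rx_r^T$. Integrating out $g$ shows that, under $\mathbb P_1$, the posterior law of $v$ is proportional to $\exp(v^TJv/2)$. It also gives
$$\mathbb E_1[\sqrt\gamma\,g_rv\mid\mathcal F_t]=\gamma_r\,\Xi_t\,x_r,\qquad\text{where }\ \Xi_t=\mathbb E_1[vv^T\mid\mathcal F_t].\tag{10}$$
The posterior has mean zero, and adding a diagonal matrix to $J$ does not change it. So (T4) gives $\|\Xi_t\|\le2$ whenever $J$ is within $1/4$ of a diagonal matrix in operator norm.

**Under $\mathbb P_0$, $J$ stays nearly diagonal.** Write $\operatorname{off}$ for the off-diagonal part of a matrix, and put $\omega=\eta\log(e/\eta)$. Let $\Theta(X)$ be the largest norm of a submatrix formed by $\lceil\eta N\rceil$ rows. By (T3) and a union bound, $\mathbb E_0\Theta(X)^2\le C\omega N$.

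We have $0\le\gamma-\gamma_r\le\gamma^2q_r$, and at most $\eta N$ rows have $q_r>\eta d$. Hence the distance from $J$ to the diagonal matrices is at most
$$\Psi_t=\gamma\|\operatorname{off}(M^TM)\|+\gamma^2d\,\big(\eta\|M\|^2+\Theta(M)^2\big).$$
Under $\mathbb P_0$,
$$M_t=\mathbb E_0[X\mid\mathcal F_t],\qquad\operatorname{off}(M_t^TM_t)=\mathbb E_0[\operatorname{off}(X^TX)\mid\mathcal F_t].$$
So $\Psi_t$ is a submartingale, and its second term has expectation at most $CK^2\omega$.

We now bound the first term at time $Q$. Call a column *heavy* if it received more than $\eta N$ queries. There are at most $\eta d$ heavy columns. Apply conditional Jensen, (T3), and a union bound over sets of at most $\eta d$ columns. This shows that the heavy–heavy block of $\operatorname{off}(M^TM)$ has expected norm at most $C\sqrt{\omega Nd}$.

Let $M'$ retain only the first $\lfloor\eta N\rfloor$ entries read in each column. It agrees with $M$ on the columns that are not heavy. So the remaining blocks of $\operatorname{off}(M^TM)$ together have norm at most $2\|\operatorname{off}(M'^TM)\|$.

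Fix a set $I$ of columns, and condition on the submatrix $X_{I^c}$ of all other columns. Let $y$ and $z$ be unit vectors supported on $I$ and $I^c$ respectively. As the queries are made, $y^TM'^TXz$ is a martingale with conditionally Gaussian increments. Its total conditional variance is $\sum_rw_r(Xz)_r^2$, where $w_r$ is the sum of $y_a^2$ over the retained entries $(r,a)$.

Since $0\le w_r\le1$ and $\sum_rw_r\le\eta N$, this variance is at most $\Theta(X_{I^c})^2$. The exponential martingale bound, with a union bound over $1/4$-nets for $y$ and $z$, gives
$$\mathbb E_0\|(M'_I)^TX_{I^c}\|\le C\sqrt{\omega Nd}.$$
By conditional Jensen, the same bound holds with $M_{I^c}$ in place of $X_{I^c}$. The average of this block over a uniformly random $I$ is $\frac14\operatorname{off}(M'^TM)$. Altogether,
$$\mathbb E_0\Psi_Q\le C(K\sqrt\omega+K^2\omega).$$

Let $T$ be the first time that $\Psi_t>1/8$, or $Q$ if there is none. For small $\eta$, Doob's inequality gives $\mathbb P_0[T<Q]\le0.01$.

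**The stopped transcripts are close.** Let $\theta_t$ be the entry of $\sqrt\gamma\,gv^T$ at the $t$th queried position. Under $\mathbb P_1$ and given $\mathcal F_{t-1}$, the answer has density
$$\varphi(x)=\mathbb E_1[e^{\theta_tx-\theta_t^2/2}\mid\mathcal F_{t-1}]$$
relative to $N(0,1)$. At the observed answer, $(\log\varphi)'$ equals $\mathbb E_1[\theta_t\mid\mathcal F_t]$.

Consider the relative entropy of $\mathbb P_1$ with respect to $\mathbb P_0$ on $\mathcal F_T$. The chain rule and the Gaussian logarithmic Sobolev inequality give the first bound below. Conditional Jensen gives the second, and (10) gives the third:
$$\mathrm{KL}\le\tfrac12\mathbb E_1\sum_{t\le T}\mathbb E_1[\theta_t\mid\mathcal F_t]^2\le\tfrac12\mathbb E_1\sum_{t\le T}\mathbb E_1[\theta_t\mid\mathcal F_T]^2\le\tfrac12\gamma^2\,\mathbb E_1\big[\|\Xi_T\|^2\|M_T\|_F^2\big].$$

If all entries of $X$ are at most $N^{1/8}$ in magnitude, one query changes $J$ by at most $4\gamma\sqrt d\,N^{1/4}=o(1)$. In that case $\|\Xi_T\|\le2$. The complementary event has superpolynomially small probability, and $\|\Xi_T\|\le d$ always, so it contributes $o(1)$ as $N\to\infty$.

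Finally, $\mathbb E_1\|M_T\|_F^2\le2Q+2\gamma Nd$. Hence $\mathrm{KL}\le4K^2\eta^2+o(1)$. By Pinsker's inequality, the advantage is at most $0.01+\sqrt{\mathrm{KL}/2}\le0.1$. ∎

*Proof of Theorem 2.* Let $Y=\operatorname{sign}(X)$, taken entrywise. Under $\mathbb P_0$, (T3) gives $\|Y\|\le\sqrt N+C_1\sqrt d$ with probability $0.99$, for an absolute constant $C_1$.

Under $\mathbb P_1$, given $v$ and $g_r$, the variables $Y_{ra}v_a$ are independent signs with mean $\operatorname{erf}(g_r\sqrt{\gamma/2})$. The variables $(Yv)_r^2/d$ are therefore independent, with mean at least $1+c\gamma d$. Their variance is $O(1)$, since $\gamma d\le1$. By Chebyshev's inequality, with probability $0.99$,
$$\|Y\|^2\ge N+cK\sqrt{Nd}-C\sqrt N.$$
For large $K$ this implies $\|Y\|\ge\sqrt N+(C_1+1)\sqrt d$.

Let $N$ be the largest power of two below $1/(64\varepsilon^2)$. Let $d$ be the largest power of two that is at most $\min(1/(16\alpha^2),\eta N)$. Then $Nd=\Omega(\varepsilon^{-2}\alpha^{-2})$.

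Repeat each column of $Y$ exactly $N/d$ times, to obtain a square matrix $Y'$. Form $\left(\begin{smallmatrix}0&Y'\\Y'^T&0\end{smallmatrix}\right)$, repeat each index $\lfloor n/2N\rfloor$ times, and pad with zeros to order $n$. The resulting bounded matrix $A$ satisfies
$$\lambda_1(A)=\chi\|Y\|,\qquad\chi=\lfloor n/2N\rfloor\sqrt{N/d}\ge\frac n{4\sqrt{Nd}}.$$
The promise holds because $\|Y\|\ge\sqrt N$. The values of $\lambda_1(A)$ in the two cases are separated by $\chi\sqrt d>2\varepsilon n$. Each query to $A$ needs at most one query to $X$, so Lemma 5 gives the bound. ∎

## 6. Proofs of Theorems 3 and 4

Put $\ell=\log(1/\varepsilon)$. In this section we apply (T1) with $u=C\ell$, to matrices of order at most $\varepsilon^{-3}$, and only polynomially many times in $1/\varepsilon$. All these events hold together with probability $1-o(1)$. We may also assume that $n$ is large, since repeating every index equally often preserves the nonzero spectrum of $A/n$.

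We first record a standard fact. Write a bounded PSD matrix $B$ as the Gram matrix of vectors $\phi_i$ with $\|\phi_i\|\le1$. Let $H=\sum_i\phi_i\phi_i^T$. Sample a set $S$ of indices at rate $p$, and let $\hat H=p^{-1}\sum_{i\in S}\phi_i\phi_i^T$. The matrices $H$ and $\hat H$ have the same nonzero eigenvalues as $B$ and $B_S/p$. Conjugating by $(H+\tau I)^{-1/2}$ and applying (T1) gives, for $p\tau\ge\ell$,
$$\pm(\hat H-H)\preceq C\sqrt{\ell/(p\tau)}\,(H+\tau I).\tag{11}$$

**Lemma 6.** Let $B$ be bounded and symmetric, of order $m\le\varepsilon^{-3}$, and let $0<\theta\le m$. Put $\rho=\sqrt m$ in general, and $\rho=\sqrt\theta$ if $B$ is known to be PSD. With $O(\ell^2m^2\rho^2/\theta^2)$ expected non-adaptive queries, one can compute numbers $x_k\ge0$ such that, with high probability,

- $x_k\le\lambda_k^+(B)+C\rho$ for all $k$;
- $x_k\ge\lambda_k^+(B)-C\rho$ whenever $\lambda_k^+(B)\ge7\theta$.

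*Proof.* Let $p=C\ell\rho^2/\theta^2$ with $C$ large. If $p\ge1$, read all of $B$. Otherwise $\rho/\theta$ is small.

Let $Y$ be bounded and symmetric with $\|Y\|_{\rm row}\le\rho$. Let $Z=\tilde Y-Y$ be the noise of a $p$-sparsification. For fixed $U$ and $U'$, (T1) and the inequality $\theta\le\rho^2$ give
$$\|U^TZU'\|\le\tfrac\theta4\max\big(\|U\|\|U'\|_{\rm row},\|U\|_{\rm row}\|U'\|\big),\qquad\|ZU\|_{\rm row}\le\theta\|U\|_{\rm row}.\tag{12}$$
Indeed, the variance parameter of the first sum is at most $\rho^2/p$ times the square of the maximum. For each row of $ZU$ it is at most $\rho^2\|U\|_{\rm row}^2/p$.

**A coarse approximation.** We first find a symmetric $B'$ with $\|B-B'\|\le\theta/2$.

In the general case, let $B'$ be a bounded symmetric matrix nearest in operator norm to a $p$-sparsification of $B$. The bound follows from (12) with $U=U'=I$.

In the PSD case, read a set $S$ of columns sampled at rate $p$. Let $B'=B_{\cdot S}(B_S)^\dagger B_{S\cdot}$ be the Nyström approximation (compare [MM]). It is the Gram matrix of the projections of the $\phi_i$ onto the span of the sampled ones, so $0\preceq B'\preceq B$. By (11) with $\tau=\theta/2$, the form $H$ is at most $\theta/2$ on unit vectors orthogonal to that span. Hence $\|B-B'\|\le\theta/2$.

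Let $V\Delta V^T$ be the part of the spectral decomposition of $B'$ whose eigenvalues exceed $\theta/2$ in magnitude. Put $R=B-V\Delta V^T$ and
$$\nu(U)=\max\big(\|U\|,(\theta/\rho)\|U\|_{\rm row}\big).$$
Then
$$\|R\|\le\theta,\qquad\|R\|_{\rm row}\le2\rho,\qquad\nu(V)\le2.$$
In the general case, this follows from $V\Delta V^T=B'VV^T$ and $V=B'V\Delta^{-1}$. In the PSD case, $0\preceq R\preceq B$, so $R$ is bounded and $(R^2)_{ii}\le\theta R_{ii}\le\rho^2$. Also $\frac\theta2VV^T\preceq B$, which bounds the rows of $V$.

**Estimating a resolvent.** Let $Z_1,Z_2,\dots$ be independent noises as above, with $Y=B$ in the general case and $Y=R$ in the PSD case. In both cases $R_j=R+Z_j$ can be computed from non-adaptive queries.

We have $\nu(RU)\le2\theta\nu(U)$. For $U,U'$ independent of $Z_j$, (12) gives
$$\nu(R_jU)\le3\theta\,\nu(U),\qquad\|U^TZ_jU'\|\le\rho\,\nu(U)\nu(U').$$
Telescoping, for $k\le\lceil\log m\rceil$,
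$$\|V^T(R_k\cdots R_1-R^k)V\|\le\sum_{j\le k}\|(R^{k-j}V)^TZ_jR_{j-1}\cdots R_1V\|\le4k\rho(3\theta)^{k-1}.$$

For $t\ge6\theta$, let $E(t)=V^T(I-R/t)^{-1}V\succeq\frac67I$. Let $\hat E(t)$ be the symmetric part of
$$\sum_{k=0}^{\lceil\log m\rceil}t^{-k}V^TR_k\cdots R_1V.$$
Summing the errors and the tail of the Neumann series gives $\|\hat E(t)-E(t)\|\le C\rho/t$. Therefore, for all $t\ge6\theta$ at once,
$$\|t\hat E(t)^{-1}-tE(t)^{-1}\|\le\xi:=C\rho<\theta.$$

**Counting eigenvalues.** Let $n_B(t)$ be the number of eigenvalues of $B$ above $t$. Since $tI-R\succ0$, a Schur complement argument shows that $n_{B+xVV^T}(t)$ equals the number of positive eigenvalues of $\Delta+xI-tE(t)^{-1}$.

Let $\hat n(t)$ be the number of positive eigenvalues of $\Delta-t\hat E(t)^{-1}$. Taking $x=\pm\xi$ gives
$$n_B(t+\xi)\le\hat n(t)\le n_B(t-\xi).$$
Thus $x_k=\sup(\{0\}\cup\{t\ge6\theta:\hat n(t)\ge k\})$ has both properties. ∎

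*Proof of Theorem 3.* Apply Lemma 2 with $s=\Theta(\varepsilon^{-2}\ell)$, so that the normalized error is at most $\varepsilon/2$. Pad $A_S$ to order $\lceil2s\rceil$, and apply Lemma 6 to $\pm A_S$ with $\theta=\alpha s/14$. If $\lambda_k^+(\pm A)\ge\alpha n$, then $\lambda_k^+(\pm A_S)\ge7\theta$. The additional normalized error is $O(s^{-1/2})$, and the cost is $O(\ell^2s/\alpha^2)$. ∎

*Proof of Theorem 4.* By Lemma 2, it suffices to estimate $y_k=\lambda_k^+(B)/s\le2$ to within $O(\varepsilon)$. Here $B$ is bounded and PSD of order at most $2s$, and $s$ is a large constant times $\varepsilon^{-2}\ell$.

For each power of two $\alpha\in[4\varepsilon,1]$, sample a principal submatrix $B_\alpha$ of $B$ at rate $\alpha$. With high probability its order is at most $4\alpha s$, and we pad it to order $\lceil4\alpha s\rceil$. By (11) with $\tau=\alpha s$,
$$|\lambda_k^+(B_\alpha)/(\alpha s)-y_k|\le\varepsilon/2\qquad\text{whenever }y_k\le4\alpha.$$
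Apply Lemma 6 to $B_\alpha$ with $\theta=\alpha^2s/28$, at a cost of $O(\ell^2s)$ queries. Divide its outputs by $\alpha s$ to obtain numbers $z_{k,\alpha}$. If $y_k\le4\alpha$, then $z_{k,\alpha}\le y_k+\varepsilon$. If also $y_k\ge\alpha/2$, then $|z_{k,\alpha}-y_k|\le\varepsilon$.

For each $k$, scan $\alpha=1,\frac12,\frac14,\dots$ and output the first $z_{k,\alpha}$ that is at least $\alpha$. If there is none, output $0$.

The bound $y_k\le4\alpha$ holds at every scale reached. It holds at $\alpha=1$, and $z_{k,\alpha}<\alpha$ implies $y_k<\alpha+\varepsilon\le2\alpha$. If the scan stops at $\alpha$, then $y_k\ge\alpha-\varepsilon\ge\alpha/2$, so the output is within $\varepsilon$ of $y_k$. If it never stops, then $y_k\le16\varepsilon$. There are $O(\ell)$ scales, so the total cost is $O(\varepsilon^{-2}\ell^4)$. ∎
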